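\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\PP{\mathbb P}
\newcommand\M{\mathcal M}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\coef}{coef}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}

\title{Large deviations for Kac polynomials:\\ sharp universality and a mountain-pass rate function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Butez and Zeitouni proved that the zeros of a polynomial with i.i.d.\ coefficients obey a universal large deviation principle when the coefficient density is bounded, decays like a stretched exponential, and vanishes at the origin more slowly than any power. They left open the case of a density vanishing like $|x|^\alpha$. We prove a large deviation principle for every $\alpha\ge0$, for complex, real and positive coefficients. The rate function is not the one they suggested: it contains a new term, built from mountain-pass values of the logarithmic potential. We do not need a density, and we replace their tail assumption by a necessary and sufficient one: the tails must be lighter than every log-normal tail. This gives exact criteria for universality in two broad classes of laws.
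\end{abstract}

\section{Introduction}

\subsection{Setting}

Let $E$ be $\CC$, $\RR$ or $\RR_+=[0,\infty)$. Let $d\in\{1,2\}$ be its real dimension and $\ell$ its Lebesgue measure. For $x\in E$ put $D(x,r)=\{y\in E:|y-x|\le r\}$ and $D_r=D(0,r)$, so that $r^d\le\ell(D(x,r))\le\pi r^d$. We write $\vol$ for Lebesgue measure on $E^{n+1}$, $\|a\|=\max_k|a_k|$, $\TT$ for the unit circle, and $\tau_\rho$ for the uniform probability measure on $\{|z|=\rho\}$.

Let $\M$ be the compact space of probability measures on the Riemann sphere $\hat\CC$, with a metric $\dist$ for weak convergence. For $a\in\CC^{n+1}\setminus\{0\}$ let $P_a(z)=\sum_{k=0}^na_kz^k$. Let $Z(a)\in\M$ give mass $1/n$ to each zero of $P_a$, and the remaining mass, if any, to $\infty$. Set $Z(0)=\delta_\infty$. We study
\[Z_n=Z(\xi),\qquad \xi=(\xi_0,\dots,\xi_n)\ \text{i.i.d.\ with law $\lambda$ on $E$}.\]
Every large deviation principle (LDP) below has speed $n^2$.

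Let $\omega(z)=\frac12\log(1+|z|^2)$ and let $[z,w]=|z-w|e^{-\omega(z)-\omega(w)}\le1$ be the chordal distance on $\hat\CC$. For $\mu\in\M$ define
\[G_\mu(z)=\int\log[z,w]\,d\mu(w),\qquad m(\mu)=\max_\TT(G_\mu+\omega),\qquad u_\mu=G_\mu+\omega-m(\mu).\]
Thus $u_\mu$ is the logarithmic potential of $\mu$, normalized by $\max_\TT u_\mu=0$. With $\|\cdot\|_\TT$ the maximum modulus on $\TT$,
\begin{equation}\label{poly}
|P_a|=\|P_a\|_\TT\,e^{nu_{Z(a)}},\qquad \|a\|\le\|P_a\|_\TT\le(n+1)\|a\|.
\end{equation}
Let $\M_\CC=\M$, let $\M_\RR$ consist of the conjugation-invariant measures, and let $\M_{\RR_+}$ be the closure of the set of zero measures of polynomials with strictly positive coefficients. Put
\[I(\mu)=-\int G_\mu\,d\mu+2m(\mu),\qquad
I_E(\mu)=\begin{cases}\frac d2I(\mu),&\mu\in\M_E,\\ \infty,&\text{otherwise.}\end{cases}\]
These functions are lower semicontinuous, and they are infinite at measures with atoms. If $\lambda(\{0\})=0$, an LDP on $\M$ whose rate is infinite off $\M_1(\CC)$ is equivalent to the LDP on the subspace $\M_1(\CC)$. So nothing is lost by working on the sphere.

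\subsection{Previous results}

The LDP with rate $I_E$ was proved by Zeitouni and Zelditch \cite{ZZ} for complex Gaussian coefficients, by Butez \cite{B} for real Gaussian coefficients, and by Ghosh and Zeitouni \cite{GZ} for exponential coefficients. To our knowledge, the most general result for i.i.d.\ coefficients is the following.

\begin{theoremA}[Butez--Zeitouni \cite{BZ}]
Suppose that $\lambda=g\ell$, that $g(x)\le Ce^{-c|x|^\rho}$ for some $C,c,\rho>0$, and that for some $\delta>0$ we have $\int_{D_\delta}g^{-p}\,d\ell<\infty$ for all $p>0$. Then $Z_n$ satisfies the LDP with rate $I_E$.
\end{theoremA}

We use Theorem A only for the uniform law on $D_1$.

In \cite[\S3]{BZ} the complex density proportional to $|x|^\alpha1_{|x|<\delta}$, $\alpha>0$, is posed as an open problem. It is observed there that, if a certain factor in the joint density of the zeros were negligible, the rate would be
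\begin{equation}\label{guess}
I(\mu)+\alpha\max_{z\in\TT}\int\log|z-w|\,d\mu(w).
\end{equation}

\subsection{New results}

For an upper semicontinuous $u:\CC\to[-\infty,\infty)$ and $0<t<1$, define the mountain-pass value
\[\Phi_u(t)=\inf_\gamma\ \max_{z\in\gamma}\bigl(u(z)-t\log|z|\bigr),\]
where $\gamma$ runs over the piecewise smooth loops in $\CC\setminus\{0\}$ with nonzero winding number about $0$. Taking $\gamma=\TT$ shows that $\Phi_{u_\mu}\le0$. For $\alpha\ge0$ set
\[J(\mu)=-\int_0^1\Phi_{u_\mu}(t)\,dt,\qquad \boxed{I_{E,\alpha}=I_E+\alpha J}\]
with the convention $0\cdot\infty=0$.

Our hypotheses involve only the masses of balls. Let $g_h(x)=h^{-d}\lambda(D(x,h))$.
\begin{itemize}
\item[(T)] $\log\PP(|\xi_0|>t)/(\log t)^2\to-\infty$ as $t\to\infty$.
\item[(U$_\alpha$)] For each $\eps>0$ there is $C$ such that $g_h(x)\le Ch^{-\eps}(|x|+h)^\alpha$ for all $x\in E$ and $0<h\le1$.
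\item[(L$_\alpha$)] For each $M>1$, as $r\to0$,
\[\sup_{r^M\le h\le r}\ r^{-d}\int_{D_r}\log_+\frac{r^\alpha}{g_h}\,d\ell=o\Bigl(\log\frac1r\Bigr).\]
\end{itemize}
Every bounded density with $g(x)=|x|^{\alpha+o(1)}$ as $x\to0$ satisfies (U$_\alpha$) and (L$_\alpha$). The hypotheses of Theorem A imply (T), (U$_0$) and (L$_0$), and some singular laws also satisfy these three conditions. These facts are checked in Section~\ref{sec:cor}.

\begin{theorem}\label{main}
Let $\alpha\ge0$. Then $I_{E,\alpha}$ is a good rate function. Conditions {\rm(T)} and {\rm(U$_\alpha$)} imply the large deviation upper bound for $Z_n$ with rate $I_{E,\alpha}$, and {\rm(L$_\alpha$)} implies the lower bound. Under all three conditions, $Z_n$ satisfies the LDP in $\M_1(\CC)$ with rate $I_{E,\alpha}$.
\end{theorem}

The case $\alpha=0$ strictly extends Theorem A, and the case $\alpha>0$ solves the open problem. For $\rho<1$, formula \eqref{example} below gives $I_{\CC,\alpha}(\tau_\rho)=(1+\frac\alpha2)\log\frac1\rho$, whereas \eqref{guess} gives $\log\frac1\rho$. So universality fails for $\alpha>0$, as expected in \cite{BZ}, but \eqref{guess} is not the rate function.

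The converse statement needs no a priori assumption on $\lambda$.

\begin{theorem}\label{nec}
Let $\lambda$ be any law on $E$, and suppose that $Z_n$ satisfies the LDP in $\M$ with rate $I_{E,\alpha}$, where $\alpha\ge0$. Then:
\begin{enumerate}
\item[(a)] {\rm(T)} holds.
\item[(b)] $\lambda(D_r)=r^{d+\alpha+o(1)}$ as $r\to0$.
\item[(c)] If $\alpha=0$ and $\lambda\ge c\ell$ on $D_R$ for some $c,R>0$, then $\sup_{x\in D_R}\lambda(D(x,h))=h^{d+o(1)}$ as $h\to0$.
\end{enumerate}
\end{theorem}

In particular, under (U$_\alpha$) and (L$_\alpha$), the LDP with rate $I_{E,\alpha}$ holds \emph{if and only if} (T) holds. For example, a density proportional to $\exp(-\log^p(2+|x|))$, $p>1$, gives the universal LDP exactly when $p>2$. We also obtain two complete criteria.

\begin{corollary}\label{iff}
{\rm(i)} Let $\lambda$ have a bounded density $g$ which, near $0$, is within constant factors of a monotone function of $|x|$. The LDP with rate $I_{E,\alpha}$ holds if and only if {\rm(T)} holds and $\log g(x)/\log|x|\to\alpha$ as $x\to0$.

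{\rm(ii)} Suppose $\lambda\ge c\ell$ on $D_R$ and $\lambda\le C\ell$ outside $D_R$, for some $c,C,R>0$. The LDP with rate $I_E$ holds if and only if {\rm(T)} holds and $\sup_x\lambda(D(x,h))=h^{d+o(1)}$ as $h\to0$.
\end{corollary}

The term $J$ has a qualitative effect: it breaks rotational symmetry.

\begin{corollary}\label{sym}
Let $E=\CC$ and assume {\rm(T)}, {\rm(U$_\alpha$)} and {\rm(L$_\alpha$)}. Fix $p,\rho\in(0,1)$ and condition on the event that more than $pn$ zeros lie in $\{|z|<\rho\}$. If $\alpha=0$, then $Z_n\to p\tau_\rho+(1-p)\tau_1$ in probability. If $\alpha>0$, there is $\eta>0$ such that, with probability tending to one, $Z_n$ is at distance more than $\eta$ from every rotation-invariant measure.
\end{corollary}

We do not characterize universality among all laws. Nor do we find the rate when (T) fails or when the density has a power singularity.

\paragraph{Method.}
We work in coefficient space, with the convex body of polynomials satisfying $|P|\le e^{n\varphi}$, where $\varphi$ is slightly larger than $u_\mu$. Its volume accounts for $I_E(\mu)$, and its widths along the coordinate axes account for $J(\mu)$. The link between volumes of such bodies and energy is due to Berman and Boucksom \cite{BB}. The main new step is the determination of the widths (Proposition~\ref{widths}).

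Suppose $u(z)\le u(|z|)$, as is the case for the potentials of rotation-invariant measures and of measures in $\M_{\RR_+}$ (see \cite{BE}). Every admissible loop meets the positive axis, so circles are optimal and
\begin{equation}\label{legendre}
\Phi_u(t)=\inf_{s\in\RR}\Bigl(\max_{|z|=e^s}u(z)-ts\Bigr).
\end{equation}
This Legendre duality between coefficients and potentials is well known; see \cite{KZ,JKM} and the account in \cite{JKM} of earlier work, including Eremenko's. In general, however, \eqref{legendre} is false. Take $u=\frac13\log\max(|1+z|/2,\,|z|^2|1-z|/2)$ and $t=\frac12$. The right side of \eqref{legendre} is $0$, but $u-\frac12\log|z|<0$ on the circle $|z-\eps|=1$ for small $\eps>0$.

\section{Potential theory}

The facts in this section are standard, and we include short proofs. Let $A_\mu(s)$ and $B_\mu(s)$ be the mean and the maximum of $u_\mu$ on $\{|z|=e^s\}$. A \emph{weight} is a function $\varphi:\CC\to\RR$ such that $\varphi-\omega$ extends continuously to $\hat\CC$. Then $u_\mu-\varphi$ is defined on $\hat\CC$, and we put
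\[\Gamma_\varphi(\mu)=\max_{\hat\CC}(u_\mu-\varphi).\]
We write $u_\mu\prec\varphi$ if $\Gamma_\varphi(\mu)<0$.

\begin{lemma}\label{pot}
\begin{enumerate}
\item[(a)] $G_\mu(z)$ is jointly upper semicontinuous in $(\mu,z)$. The map $\mu\mapsto G_\mu$ is continuous into $L^1$ of spherical area.
\item[(b)] $B_\mu$ is convex, nondecreasing and $1$-Lipschitz. $A_\mu$ is convex with right derivative $\mu(|z|\le e^s)$.
\item[(c)] $m(\mu)$, $A_\mu(s)$, $B_\mu(s)$ and $\Gamma_\varphi(\mu)$ are finite and continuous in $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The continuous kernels $\max(\log[z,w],-M)$ decrease to $\log[z,w]$ as $M\to\infty$. They also converge in $L^1(dz)$, uniformly in $w$.

(b) The function $U_\mu=G_\mu+\omega$ is subharmonic and at most $\omega$. So $b_\mu(s)=\max_{|z|=e^s}U_\mu$ is convex and nondecreasing, with slope at most $1$. The mean of $U_\mu$ on a circle $|z-z_0|=r$ is
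\begin{equation}\label{mean}
\int\bigl(\log\max(|z_0-w|,r)-\omega(w)\bigr)\,d\mu(w),
\end{equation}
where the integrand is continuous on $\hat\CC$. Taking $z_0=0$ gives the claim about $A_\mu$.

(c) By (a), $b_\mu(s)$ is upper semicontinuous in $\mu$. Let $\mu_j\to\mu$, and choose $|z_0|=e^s$ with $U_\mu(z_0)=b_\mu(s)$. The mean \eqref{mean} is at least $b_\mu(s)$. It is the limit of the corresponding means for $\mu_j$, which are at most $b_{\mu_j}(s)+re^{-s}$. Letting $r\to0$ gives lower semicontinuity. Hence $m$, $B$ and $A$ are continuous in $\mu$.

Now $\Gamma_\varphi$ is upper semicontinuous by (a). By the sub-mean inequality in local charts, it equals the essential supremum of $u_\mu-\varphi$. The $L^1$-continuity in (a) therefore makes it lower semicontinuous.
\end{proof}

It follows that $\mu\mapsto\Phi_{u_\mu}(t)$ is an infimum of upper semicontinuous functions. By Fatou's lemma $J$ is lower semicontinuous, so $I_{E,\alpha}$ is a good rate function.

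By upper semicontinuity, each $\mu$ has an \emph{approximating sequence}: weights $\varphi_j\succ u_\mu$ decreasing to $u_\mu$. On every compact set, the maxima of a decreasing sequence of continuous functions converge to the maximum of the limit. Interchanging two infima and using monotone convergence, we get
\begin{equation}\label{approx}
\max_\TT\varphi_j\downarrow0,\qquad \int_0^1\Phi_{\varphi_j}(t)\,dt\downarrow-J(\mu).
\end{equation}

\begin{lemma}\label{energy}
If $I(\mu)$ and $I(\nu)$ are finite, then
\begin{equation}\label{id}
I(\nu)=I(\mu)+2\int(u_\mu-u_\nu)\,d\mu+\mathcal D(\mu-\nu),
\end{equation}
where $\mathcal D(\sigma)=-\iint\log[z,w]\,d\sigma\,d\sigma$, and $\mathcal D(\mu-\nu)>0$ unless $\mu=\nu$. In particular, $u_\nu\le u_\mu+c$ implies $I(\nu)\ge I(\mu)-2c$, with strict inequality if $\nu\ne\mu$.
\end{lemma}

\begin{proof}
The chordal distance is the Euclidean distance on a sphere in $\RR^3$, where Gaussian kernels are strictly positive definite. Also $-2\log x=\int_0^\infty(e^{-yx^2}-e^{-y})\,dy/y$, with a nonnegative integrand for $x\le1$. By Tonelli's theorem,
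\[-2\int G_\nu\,d\mu<-\int G_\mu\,d\mu-\int G_\nu\,d\nu<\infty\qquad(\mu\ne\nu).\]
So all terms are finite and $\mathcal D(\mu-\nu)>0$. Expanding the definitions gives \eqref{id}.
\end{proof}

We record an example. For $0<p\le1$ and $0<\rho<1$, let $\mu_{p,\rho}=p\tau_\rho+(1-p)\tau_1$. Its potential is $p\log\max(|z|,\rho)+(1-p)\log_+|z|$. By \eqref{legendre}, its mountain-pass value is $-(p-t)_+\log\frac1\rho$. Direct computation gives
\begin{equation}\label{example}
I(\mu_{p,\rho})=2J(\mu_{p,\rho})=p^2\log\tfrac1\rho .
\end{equation}
Since $A_\nu(0)\le0$, Lemma~\ref{pot}(b) and \eqref{id} show that
\begin{equation}\label{min}
\nu(|z|\le\rho)\ge p\quad\Longrightarrow\quad A_\nu\le A_{\mu_{p,\rho}},\ \text{ and }\ I(\nu)>I(\mu_{p,\rho})\text{ unless }\nu=\mu_{p,\rho}.
\end{equation}

\begin{lemma}\label{stab}
For each $\eta>0$ there is $L>0$ such that $\dist(Z(a),Z(a'))<\eta$ whenever $n\ge L$, $a\ne0$ and $\|a-a'\|\le e^{-Ln}\|a\|$.
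\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples with $L,n\to\infty$, $\|a\|=1$, $Z(a)\to\mu$ and $Z(a')\to\mu'\neq\mu$. By \eqref{poly} and Lemma~\ref{pot}, along a subsequence, $\frac1n\log|P_a|\to u_\mu$ and $\frac1n\log|P_{a'}|\to u_{\mu'}$ almost everywhere. But $\frac1n\log|P_a-P_{a'}|\to-\infty$ everywhere. So $u_\mu=u_{\mu'}$ almost everywhere. Taking Laplacians gives $\mu=\mu'$, a contradiction.
\end{proof}

\section{The size of a coefficient}

For a weight $\varphi$, define the convex body and its widths
\[K_n(\varphi)=\{a\in E^{n+1}:|P_a|\le e^{n\varphi}\text{ on }\CC\},\qquad w_{n,k}=\max_{a\in K_n(\varphi)}|a_k|.\]
We identify polynomials with their coefficient vectors, and write $\coef_k(P)$ for the coefficient of $z^k$. Testing monomials and using \eqref{poly} gives
\begin{equation}\label{crude}
e^{-C_\varphi n}\le w_{n,k}\le e^{n\max_\TT\varphi}.
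\end{equation}

\begin{proposition}\label{widths}
For every weight $\varphi$,
\[\limsup_{n\to\infty}\frac1{n^2}\sum_{k=0}^n\log w_{n,k}\le\int_0^1\Phi_\varphi(t)\,dt.\]
If $I_E(\mu)<\infty$ and $u_\mu\prec\varphi$, then
\[\liminf_{n\to\infty}\frac1{n^2}\sum_{k=0}^n\log w_{n,k}\ge-J(\mu).\]
\end{proposition}

The first bound is Cauchy's estimate. The second rests on the following identity. It shows that if a polynomial is large along a path from $0$ to $\infty$, then deleting one suitable root produces a large $k$th coefficient.

\begin{lemma}\label{delete}
Let $Q$ have degree $n$ and nonzero roots $z_1,\dots,z_n$, and put $Q_i(z)=Q(z)/(z-z_i)$. Let $\sigma$ be a path from $0$ to $\infty$ that avoids the roots and consists of finitely many segments and a ray. For $0\le k<n$,
\[-1=\sum_{i=1}^n\coef_k(Q_i)\int_\sigma\frac{z_i}{\zeta-z_i}\,\frac{\zeta^k}{Q(\zeta)}\,d\zeta.\]
\end{lemma}

\begin{proof}
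Let $S$ be the sum of the terms of $Q$ of degree at most $k$. Then $S/Q=1+O(\zeta^{k+1})$ at $0$, and $S/Q\to0$ at $\infty$. The rational function
\[\zeta^{-k}Q\cdot(S/Q)'=\zeta^{-k}\Bigl(S'-S\sum_i\frac1{\zeta-z_i}\Bigr)\]
is regular at $0$ and vanishes at $\infty$. It therefore equals $-\sum_iz_i^{-k}S(z_i)/(\zeta-z_i)$. Expanding $1/(z-z_i)$ at $0$ gives $\coef_k(Q_i)=-z_i^{-k-1}S(z_i)$. Hence
\[(S/Q)'(\zeta)=\frac{\zeta^k}{Q(\zeta)}\sum_i\frac{z_i\coef_k(Q_i)}{\zeta-z_i}.\]
Integrate along $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{widths}]
Fix $t\in(0,1)$ and let $k=\lfloor tn\rfloor$. By \eqref{crude} and Fatou's lemma, it suffices to prove
\[\limsup\tfrac1n\log w_{n,k}\le\Phi_\varphi(t),\qquad \liminf\tfrac1n\log w_{n,k}\ge\Phi_{u_\mu}(t).\]
The first inequality follows from Cauchy's formula on an arbitrary fixed admissible loop. We prove the second. Recall that $\mathcal N=\{\nu:u_\nu\prec\varphi\}$ is an open neighbourhood of $\mu$.

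\medskip\noindent\textbf{The case $E=\CC$.} Fix $c\in\RR$ and $\eps>0$ with $c+4\eps<\Phi_{u_\mu}(t)$.

\emph{Step 1: smoothing.} Let $\beta_w$ be normalized spherical area on the cap $\{[\cdot,w]\le\delta\}$, and let $\mu'=\int\beta_w\,d\mu(w)$. We have
\[\int\log[z,\zeta]\,d\beta_w(\zeta)\ge\log[z,w]+\tfrac12\log(1-\delta^2).\]
Indeed, by rotating the sphere we may take $w=0$. The mean of $\log|z-\zeta|$ is then at least $\log|z|$, and $\omega\le-\frac12\log(1-\delta^2)$ on the cap. Also $\mu'\to\mu$ as $\delta\to0$. So we can fix $\delta$ such that $\mu'\in\mathcal N$ and $u_{\mu'}\ge u_\mu-\eps$. The measure $\mu'$ has bounded spherical density, so $G_{\mu'}$ is continuous on $\hat\CC$.

\emph{Step 2: a path.} The function $f=u_{\mu'}-t\log|z|$ is continuous on $\CC\setminus\{0\}$ and tends to $+\infty$ at $0$ and at $\infty$. By the definition of $\Phi$, no loop in the open set $\{f<c+3\eps\}$ winds around $0$. So $z$ has a continuous logarithm on that set. By Borsuk's separation criterion, a compact subset of $\CC\setminus\{0\}$ on which $z$ has a continuous logarithm does not separate $0$ from $\infty$. We apply this to $\{f\le c+2\eps\}$. It gives a path $\sigma$ from $0$ to $\infty$, consisting of finitely many segments and a ray, on which $f>c+2\eps$. We regard $\sigma$ as a compact subset of $\hat\CC$.

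\emph{Step 3: a polynomial.} Let $\nu$ be the normalized restriction of $\mu'$ to the complement of a thin open chordal neighbourhood of $\sigma$. As the neighbourhood shrinks, the density of $\nu$ tends to that of $\mu'$ in $L^2$. Hence $\nu\to\mu'$, and $G_\nu\to G_{\mu'}$ uniformly by Cauchy--Schwarz. Fix such a $\nu\in\mathcal N$ with $u_\nu\ge u_{\mu'}-\eps$. Its support is a compact subset of $\CC\setminus\sigma$.

Choose measures $\nu_n=\frac1n\sum_{i=1}^n\delta_{z_i}\to\nu$, with points $z_i=z_{i,n}$ in this support. Let $Q$ have these roots and satisfy $\|Q\|_\TT=1$, so that $|Q|=e^{nu_{\nu_n}}$. Since $G_{\nu_n}\to G_\nu$ uniformly on $\sigma$, for large $n$ we have
\begin{equation}\label{Qlarge}
|Q(\zeta)|\ge e^{cn}|\zeta|^{tn},\qquad |Q(\zeta)|\ge e^{-Cn}\max(1,|\zeta|)^n\qquad(\zeta\in\sigma),
\end{equation}
with $C$ independent of $n$.

Let $\nu_{n,i}$ be $\nu_n$ with $z_i$ moved to $\infty$. Then $\nu_{n,i}\to\nu$ uniformly in $i$, and
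\[\tfrac1n\log|Q_i|=u_{\nu_{n,i}}+m(\nu_{n,i})-m(\nu_n)-\tfrac1n\omega(z_i)\le\varphi+\Gamma_\varphi(\nu)+o(1).\]
So for large $n$, every $Q_i$ belongs to $K_n(\varphi)$.

\emph{Step 4: conclusion.} Choose $R>1$ with $R^{\min(t,1-t)}\ge e^{C+c}$. Use the first bound in \eqref{Qlarge} for $1/R\le|\zeta|\le R$, and the second elsewhere. Together with the position of the roots, this gives, on $\sigma$,
\[\frac{|\zeta|^k}{|Q(\zeta)|}\le\frac{C'e^{-cn}}{1+|\zeta|},\qquad \frac{|z_i|}{|\zeta-z_i|}\le\frac{C'}{1+|\zeta|}.\]
Lemma~\ref{delete} now yields $1\le C''ne^{-cn}w_{n,k}$. Since $c<\Phi_{u_\mu}(t)$ was arbitrary, the complex case is proved.

\medskip\noindent\textbf{The case $E=\RR$.} Since $\mu$ is conjugation-invariant, we may replace $\varphi$ by the smaller weight $\min(\varphi(z),\varphi(\bar z))\succ u_\mu$. Take a complex polynomial $P$ with $|P|\le e^{n\varphi}$, multiplied by a unimodular constant so that $\coef_k(P)\ge0$. The real polynomial $\frac12(P(z)+\overline{P(\bar z)})$ obeys the same bound and has the same $k$th coefficient. So the real and complex widths coincide.

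\medskip\noindent\textbf{The case $E=\RR_+$.} Choose a polynomial $q$ of some degree $N$, with strictly positive coefficients and $q(1)=1$, whose zero measure $\nu$ lies in $\mathcal N$. Put $j=\lfloor n/N\rfloor$. Since $\Gamma_\varphi(\nu)<0$ and $\varphi$ is bounded below, $q^j\in K_n(\varphi)$ for large $n$.

Let $x>0$ minimize $\frac1N\log q(x)-t\log x$. The probability distribution $\coef_i(q)x^i/q(x)$ on $\{0,\dots,N\}$ has full support and mean $tN$, and $k=jtN+O(1)$. The local central limit theorem gives $\coef_k(q^j)\ge c_1j^{-1/2}q(x)^jx^{-k}$ with $c_1>0$. Therefore
\[\liminf\tfrac1n\log w_{n,k}\ge\min_s\,(B_\nu(s)-ts).\]
Now let $\nu\to\mu$. The convex functions $B_\nu$ converge pointwise to $B_\mu$. Since $\mu$ has no atoms, Lemma~\ref{pot}(b) gives $B_\mu(s)-ts\ge A_\mu(s)-ts\to\infty$ as $|s|\to\infty$. So the minima converge to $\min_s(B_\mu(s)-ts)$. This is at least $\Phi_{u_\mu}(t)$, because circles are admissible loops.
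\end{proof}

\section{Volumes}

Apply Theorem A to the uniform law on $D_1$, and recall that $Z(a)$ is unchanged by scaling $a$. For open $O\subset\M$, closed $F\subset\M$ and $s\in\RR$, we obtain
\begin{align}
\liminf n^{-2}\log\vol\{a:\|a\|\le1,\ Z(a)\in O\}&\ge-\inf_OI_E,\label{vlow}\\
\limsup n^{-2}\log\vol\{a:\|a\|\le e^{sn},\ Z(a)\in F\}&\le ds-\inf_FI_E.\label{vup}
\end{align}

\begin{lemma}\label{volume}
Let $I_E(\mu)<\infty$, let $(\varphi_j)$ be an approximating sequence for $\mu$, and let $\eta>0$. For each sufficiently large $j$,
\[\liminf_{n\to\infty} n^{-2}\log\vol K_n(\varphi_j)\ge-I_E(\mu),\]
and the proportion of $K_n(\varphi_j)$ on which $\dist(Z(a),\mu)\ge\eta$ tends to $0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $\Gamma_j=\Gamma_{\varphi_j}$. The set $O=\{\nu:\Gamma_j(\nu)<\Gamma_j(\mu)/2\}$ is an open neighbourhood of $\mu$. By \eqref{poly}, for large $n$, every $a$ with $\|a\|\le1$ and $Z(a)\in O$ lies in $K_n(\varphi_j)$. So \eqref{vlow} gives the first claim.

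Let $F=\{\nu:\dist(\nu,\mu)\ge\eta\}$ and $H_j=I_E+d\,\Gamma_j$. By \eqref{poly}, every $a\in K_n(\varphi_j)$ satisfies $\|a\|\le e^{-n\Gamma_j(Z(a))}$. Cover $F$ by finitely many closed subsets on which the continuous function $\Gamma_j$ has arbitrarily small oscillation, and apply \eqref{vup} to each. This gives
\[\limsup n^{-2}\log\vol\{a\in K_n(\varphi_j):Z(a)\in F\}\le-\inf_FH_j.\]
It remains to show that $\inf_FH_j>I_E(\mu)$ for large $j$.

The functions $H_j$ are lower semicontinuous and increase with $j$. If the claim failed, compactness would give $\nu\in F$ with $H_j(\nu)\le I_E(\mu)$ for all $j$. Then $I_E(\nu)<\infty$, and $u_\nu\le\varphi_j+c$ for all $j$, where $c=\frac12(I(\mu)-I(\nu))$. Hence $u_\nu\le u_\mu+c$. Lemma~\ref{energy} forces $\nu=\mu$, a contradiction.
\end{proof}

For $E=\CC$ we have $\vol K_n(\varphi)\le\prod_k\pi w_{n,k}^2$. So Lemma~\ref{volume}, Proposition~\ref{widths} and \eqref{approx} give $J\le\frac12I$. In particular, $I_{E,\alpha}$ is finite exactly where $I_E$ is.

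\section{Proof of Theorem \ref{main}}

Let $X,X'\subset E^{n+1}$ be Borel sets such that $X'$ contains every $y\in E^{n+1}$ with $\|y-x\|\le h$ for some $x\in X$. We have $\prod_kg_h(x_k)=h^{-d(n+1)}\PP(\|\xi-x\|\le h)$. Fubini's theorem therefore gives
\begin{equation}\label{smooth}
\PP(\xi\in X)\le\int_{X'}\prod_kg_h(x_k)\,dx,\qquad
\PP(\xi\in X')\ge\pi^{-(n+1)}\int_X\prod_kg_h(x_k)\,dx.
\end{equation}

\subsection{The upper bound}

Assume (T) and (U$_\alpha$). Since $\M$ is compact, it suffices to show, for each $\mu\in\M$, that
\begin{equation}\label{local}
\lim_{\eta\to0}\limsup_{n\to\infty}n^{-2}\log\PP(\dist(Z_n,\mu)\le\eta)\le-I_{E,\alpha}(\mu).
\end{equation}
Fix a weight $\varphi\succ u_\mu$. Take $\eta$ so small that $u_\nu\prec\varphi$ for all $\nu$ in $F=\{\dist(\cdot,\mu)\le2\eta\}$. Fix $\eps,S>0$.

By (T) and a union bound, $n^{-2}\log\PP(\|\xi\|>e^{\eps n})\to-\infty$. By (U$_\alpha$) we have $\lambda(D_r)\le Cr^{1/2}$, so $\PP(\|\xi\|<e^{-Sn})\le e^{-Sn^2/2+O(n)}$. It remains to bound the probability of
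\[X=\{a:e^{-Sn}\le\|a\|\le e^{\eps n},\ \dist(Z(a),\mu)\le\eta\}.\]

Let $h=e^{-Ln}$, where $L$ is a large constant. By Lemma~\ref{stab}, for large $n$, \eqref{smooth} applies with
\[X'=\{x:\|x\|\le2e^{\eps n},\ Z(x)\in F\}.\]
By \eqref{crude}, we may also assume $h\le w_{n,k}$ for all $k$. For $x\in X'$ and large $n$, \eqref{poly} gives $e^{-2\eps n}x\in K_n(\varphi)$. Applying (U$_\alpha$) with exponent $\eps/L$, we get
\[g_h(x_k)\le Ce^{\eps n}\bigl(2e^{2\eps n}w_{n,k}\bigr)^\alpha .\]
Hence \eqref{smooth}, \eqref{vup} and Proposition~\ref{widths} yield
\[\limsup n^{-2}\log\PP(\xi\in X)\le-\inf_FI_E+\alpha\int_0^1\Phi_\varphi(t)\,dt+(d+1+2\alpha)\eps.\]
Let $S\to\infty$ and $\eps\to0$. Then let $\eta\to0$, using the lower semicontinuity of $I_E$. Finally let $\varphi$ run through an approximating sequence and use \eqref{approx}. This proves \eqref{local}.

\subsection{The lower bound}

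Assume (L$_\alpha$). Fix $\mu$ with $I_E(\mu)<\infty$, and fix $\eta,\eps\in(0,1)$. By \eqref{approx}, we can choose $\varphi=\varphi_j$ as in Lemma~\ref{volume} with $\max_\TT\varphi\le\eps$. Put
\[K=e^{-2\eps n}K_n(\varphi),\qquad r_k=e^{-2\eps n}w_{n,k}.\]
By \eqref{crude}, $e^{-Cn}\le r_k\le e^{-\eps n}$.

\emph{Most points of $K$ have no unusually small coordinate.} View $K$ as a convex body in $\RR^N$, with $N=d(n+1)$. For each $k$ there is a real linear form $f$ with $|f(a)|\le|a_k|$ and $\max_Kf=r_k$. The body $K$ contains the cone with base $K\cap\{f=y\}$ and apex at a maximizer of $f$. So, under the uniform law on $K$, the density of $f$ at $y<r_k$ is at most $N/(r_k-y)$. The proportion of $K$ on which $|a_k|<n^{-3}r_k$ is therefore at most $4Nn^{-3}$. By a union bound and Lemma~\ref{volume}, the set
\[X=\{x\in K:\dist(Z(x),\mu)<\eta,\ |x_k|\ge n^{-3}r_k\text{ for all }k\}\]
has $\vol X\ge\frac12\vol K$ for large $n$.

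\emph{Averaging over scalar multiples.} Let $\Theta=\{\theta\in E:\frac12\le|\theta|\le1\}$, and let $h=e^{-Ln}$ with $L\ge C+1$ a large constant. Since $Z(\theta x)=Z(x)$, Lemma~\ref{stab} shows that, for large $n$, every $y$ within distance $h$ of a point of $\theta X$ satisfies $\dist(Z(y),\mu)<2\eta$. By \eqref{smooth} and Jensen's inequality, uniformly in $\theta\in\Theta$,
\begin{equation}\label{jensen}
\log\PP(\dist(Z_n,\mu)<2\eta)\ge\log\vol X+\frac1{\vol X}\int_X\sum_{k=0}^n\log g_h(\theta x_k)\,dx-O(n).
\end{equation}
We average this inequality over $\theta$ uniform in $\Theta$. Fubini's theorem applies because $g_h\le h^{-d}$.

Fix $x\in X$ and $k$, and put $r=|x_k|$. Then $\theta x_k$ is uniform on a subset of $D_r$ of measure at least $r^d/2$. Moreover $e^{-(C+1)n}\le r\le e^{-\eps n}$, so $r^{L/\eps}\le h\le r$. By (L$_\alpha$), the mean of $\log g_h(\theta x_k)$ is at least
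\[\alpha\log r-2r^{-d}\int_{D_r}\log_+\frac{r^\alpha}{g_h}\,d\ell\ \ge\ \alpha\log r_k-o(n),\]
uniformly in $x$ and $k$. Insert this in \eqref{jensen}, and apply Lemma~\ref{volume} and Proposition~\ref{widths}:
\[\liminf n^{-2}\log\PP(\dist(Z_n,\mu)<2\eta)\ge-I_E(\mu)-\alpha J(\mu)-2(d+\alpha)\eps.\]
Letting $\eps\to0$ proves the lower bound.

Finally, (U$_\alpha$) excludes atoms. So under all three conditions, $Z_n\in\M_1(\CC)$ almost surely, and the LDP holds in that space. \qed

\section{Proof of Theorem \ref{nec}}

\paragraph{(a)}
Suppose (T) fails. Then for some $M$ there are arbitrarily large $y$ with $\PP(|\xi_0|>e^y)\ge e^{-My^2}$. Fix $s>0$, fix $R$ with $\lambda(D_R)\ge\frac12$, and take $n=\lfloor y/(2s)\rfloor$. The event
\[|\xi_n|>e^y,\qquad|\xi_k|\le R\quad(k<n)\]
has probability at least $\exp(-(4Ms^2+o(1))n^2)$. On this event, for $|z|\ge e^{-s}$ and large $n$,
\[\Bigl|\sum_{k<n}\xi_kz^k\Bigr|\le nRe^{sn}|z|^n<|\xi_nz^n|.\]
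So $Z_n$ lies in the closed set of measures supported in $\{|z|\le e^{-s}\}$. On that set $I_{E,\alpha}\ge ds/2$, by \eqref{example} and \eqref{min}. The large deviation upper bound gives $4Ms^2\ge ds/2$, which is false for small $s$.

\paragraph{(b)}
Put $\kappa=d+\alpha$ and $V(y)=-\log\lambda(D_{e^{-y}})$, a nondecreasing function with values in $[0,\infty]$. The measure $\mu=\tau_{1/e}$ is the limit of the zero measures of $\sum_{k\le n}(ez)^k$, so it lies in $\M_E$. Its potential is $\max(\log|z|,-1)$, and $I_{E,\alpha}(\mu)=\kappa/2$ by \eqref{example}.

Fix a small $\eps>0$. The open set $O=\{\nu:B_\nu(-1)<-1+\eps\}$ contains $\mu$. By the lower bound and (a), the event $\{Z_n\in O,\ \|\xi\|\le e^{\eps n}\}$ has probability at least $\exp(-(\kappa/2+o(1))n^2)$. On this event, for large $n$, Cauchy's estimate on $|z|=1/e$ gives $|\xi_{n-k}|\le e^{-k+3\eps n}$ for all $k$. Therefore
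\begin{equation}\label{V1}
\int_0^{(1-3\eps)n}V\le\sum_{k=0}^nV(k-3\eps n)\le(\kappa/2+o(1))n^2.
\end{equation}

For the reverse inequality, note that $\lambda\ne\delta_0$, since $I(\delta_\infty)=\infty$. Choose $c>0$ with $\PP(c\le|\xi_0|\le1/c)>0$. Suppose that $c\le|\xi_n|\le1/c$ and $|\xi_{n-k}|\le e^{-k}$ for $1\le k\le n$. Then $\|P_\xi\|_\TT\ge c$, and $|P_\xi|\le(n+1/c)e^{-n}$ on $|z|=1/e$. So for large $n$, $Z_n$ lies in the closed set $\{\nu:B_\nu(-1)\le-1+\eps\}$.

Every $\nu$ in this set has $u_\nu\le u_\mu+\eps$, by Lemma~\ref{pot}(b). Lemma~\ref{energy} and the definition of $J$ then give $I_{E,\alpha}(\nu)\ge\kappa/2-\kappa\eps$. By the upper bound,
\begin{equation}\label{V2}
\int_0^{n+1}V\ge\sum_{k=1}^nV(k)\ge(\kappa/2-\kappa\eps-o(1))n^2.
\end{equation}
Since $\eps$ is arbitrary, \eqref{V1} and \eqref{V2} give $\int_0^yV\sim\kappa y^2/2$. By monotonicity, $V(y)$ lies between the means of $V$ on $[(1-\delta)y,y]$ and on $[y,(1+\delta)y]$. Letting $y\to\infty$ and then $\delta\to0$ gives $V(y)\sim\kappa y$, which is (b).

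\paragraph{(c)}
There is $c'\in(0,1]$ with $\lambda(D(y,h))\ge c'h^d$ for all $y\in D_R$ and all small $h$. So if (c) fails, there are $\eps>0$, arbitrarily small $h$, and points $x=x(h)\in D_R$ with $\lambda(D(x,h))\ge h^{d-\eps}$. We construct a polynomial that has many coefficients equal to $x$ and is very small on most of $\TT$.

Fix $0<\delta<\frac16$ and an integer $b\ge e/\delta$. Put $s=\delta/b$, $j=\lceil\log\frac1h\rceil$ and $n=\lceil j/s\rceil$, so that $h=e^{-sn+O(1)}$. The polynomial
\[T(z)=\Bigl(\frac{1+z+\dots+z^{b-1}}b\Bigr)^j\]
has degree $N\le\delta n$, and its coefficients are nonnegative and sum to $1$. On the arc $\Lambda=\{e^{i\theta}:\pi\delta\le|\theta|\le\pi\}$ we have $|T|\le(b\delta)^{-j}\le h$. Define $a\in E^{n+1}$ by
\[P_a(z)=T(z)\Bigl(R\sum_{k=0}^Nz^k+x\sum_{k=N+1}^{n-N}z^k\Bigr).\]
All $a_k$ lie in $D_R$. Also $a_N=R$, and $a_k=x$ for $2N<k\le n-N$, which is at least $n/2$ indices. Hence
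\[\PP(\|\xi-a\|\le h)\ge(c'h^d)^{n+1}h^{-\eps n/2}=\exp\bigl(-(d-\eps/2)sn^2+O(n)\bigr).\]

On this event $\|P_\xi\|_\TT\ge R/2$, and $|P_\xi|\le(n+1)(R+1)h$ on $\Lambda$. Thus $u_{Z_n}\le-s+o(1)$ on $\Lambda$, while $u_{Z_n}\le0$ on $\TT$. For large $n$, $Z_n$ therefore lies in the closed set $\{\nu:A_\nu(0)\le-(1-2\delta)s\}$. Taking $\mu=\tau_1$ in \eqref{id} gives $I_E(\nu)\ge-dA_\nu(0)$. So the upper bound implies $d-\eps/2\ge d(1-2\delta)$, which is false for small $\delta$. \qed

\section{Checking the hypotheses, and the corollaries}\label{sec:cor}

\paragraph{Laws with a density.}
Let $\lambda=g\ell$. The function $y\mapsto\log_+(r^\alpha/y)$ is convex and nonincreasing, and $g_h(x)$ is at least the mean of $g$ on $D(x,h)$. By Jensen's inequality and Fubini's theorem, for $h\le r$,
\[\int_{D_r}\log_+\frac{r^\alpha}{g_h}\,d\ell\le\pi\int_{D_{2r}}\log_+\frac{r^\alpha}{g}\,d\ell.\]
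So (L$_\alpha$) follows from
\begin{equation}\label{Lprime}
r^{-d}\int_{D_r}\log_+\frac{r^\alpha}g\,d\ell=o\Bigl(\log\frac1r\Bigr).
\end{equation}

Under the hypotheses of Theorem A, (T) and (U$_0$) are immediate. Since $\log_+(1/g)\le\frac1p\log(1+g^{-p})$, Jensen's inequality bounds the mean of $\log_+(1/g)$ on $D_r$ by $\frac1p\log(1+C_pr^{-d})$ for small $r$. As $p$ is arbitrary, \eqref{Lprime} holds with $\alpha=0$.

Next let $g$ be bounded, with $g(x)=|x|^{\alpha+o(1)}$ at $0$. For each $\eps>0$ we have $g(x)\ge|x|^{\alpha+\eps}$ near $0$, which gives \eqref{Lprime}. If $\alpha=0$, boundedness gives (U$_0$). If $0<\eps<\alpha$, then $g(x)\le C|x|^{\alpha-\eps}$ for all $x\ne0$. Hence $g_h(x)\le\pi Ch^{-\eps}(|x|+h)^\alpha$, which is (U$_\alpha$). This covers the open problem of \cite{BZ}, and also the Gamma laws of shape $1+\alpha$ on $\RR_+$.

\paragraph{A singular law.}
On $E=\RR_+$, let $\xi_0=\sum_{j\ge1}b_j2^{-j}$, with independent binary digits satisfying $\PP(b_j=1)=\frac12+\frac1{4\sqrt j}$. This law is singular by Kakutani's dichotomy. Every dyadic subinterval of $[0,1]$ of length $2^{-j}$ has mass $2^{-j}e^{O(\sqrt j)}$. So $g_h=h^{o(1)}$ uniformly on $[0,1]$, and (T), (U$_0$) and (L$_0$) hold.

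\begin{proof}[Proof of Corollary \ref{iff}]
(i) Sufficiency follows from Theorem~\ref{main} and the discussion above. Conversely, Theorem~\ref{nec} gives (T) and $\lambda(D_r)=r^{d+\alpha+o(1)}$. Let $g(x)\asymp f(|x|)$ near $0$, with $f$ monotone. If $f$ is nondecreasing, then $c\lambda(D_r)\le r^df(r)\le C\lambda(D_{2r})$, so $f(r)=r^{\alpha+o(1)}$. If $f$ is nonincreasing, then it is bounded and not identically zero near $0$. So $g\asymp1$ near $0$, and $\alpha=0$.

(ii) Here (L$_0$) holds, and the stated condition on balls is equivalent to (U$_0$). This gives sufficiency. For necessity, apply Theorem~\ref{nec}(a) and (c). A ball of radius $h$ that misses $D_R$ has mass $O(h^d)$. One that meets $D_R$ is contained in a ball of radius $2h$ centred in $D_R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sym}]
We condition on $Z_n\in O$, where $O=\{\nu:\nu(|z|<\rho)>p\}$ is open and is contained in the closed set $F=\{\nu:\nu(|z|\le\rho)\ge p\}$. Put
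\[v(p,\rho)=I_{\CC,\alpha}(\mu_{p,\rho})=(1+\tfrac\alpha2)p^2\log\tfrac1\rho.\]

Let $\alpha=0$. By \eqref{min}, $\mu_{p,\rho}$ is the unique minimizer of $I$ on $F$. Since $\mu_{p',\rho'}\in O$ for $p'>p$ and $\rho'<\rho$, we have $\inf_OI=v(p,\rho)$. The claim follows from the LDP.

Let $\alpha>0$. By \eqref{min}, every rotation-invariant $\nu\in F$ satisfies $u_\nu\le u_{\mu_{p,\rho}}$, so its rate is at least $v(p,\rho)$. We show that $\inf_OI_{\CC,\alpha}<v(p,\rho)$. Define $\psi(re^{i\theta})=\chi(r)\cos\theta$, where
\[\chi(r)=\frac r\rho\ \ (r\le\rho),\qquad \chi(r)=\frac{r^{-1}-r}{\rho^{-1}-\rho}\ \ (\rho\le r\le1),\qquad\chi(r)=0\ \ (r\ge1).\]
This function is continuous, and harmonic off the two circles. So $\frac1{2\pi}\Delta\psi=\cos\theta\,(c_1\tau_\rho+c_2\tau_1)$ for some constants $c_1,c_2$. For small $\eps>0$, the measure $\mu^\eps=\mu_{p,\rho}+\frac\eps{2\pi}\Delta\psi$ is a probability measure with mass $p$ on $|z|=\rho$. Its normalized potential is $u_{\mu_{p,\rho}}+\eps\psi$. Since $\int\psi\,d\mu_{p,\rho}=0$, \eqref{id} gives
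\[I(\mu^\eps)=I(\mu_{p,\rho})+O(\eps^2).\]

The potential of $\mu^\eps$ attains its maximum over each circle $|z|=r$ on the positive axis, so \eqref{legendre} applies. We have $B_{\mu^\eps}(s)=B_{\mu_{p,\rho}}(s)+\eps\chi(e^s)$, so no mountain-pass value decreases. The one-sided slopes of this convex function at $s=\log\rho$ are $\eps$ and $p-O(\eps)$. For $t\in[p/3,2p/3]$ and small $\eps$, the infimum in \eqref{legendre} is therefore attained at $s=\log\rho$, and it increases by exactly $\eps$. Thus
\[I_{\CC,\alpha}(\mu^\eps)\le v(p,\rho)-\alpha p\eps/3+O(\eps^2).\]
These estimates are locally uniform in $(p,\rho)\in(0,1)^2$. Fix a small $\eps$, and apply them at $p'>p$, $\rho'<\rho$ close to $(p,\rho)$. This gives $\inf_OI_{\CC,\alpha}<v(p,\rho)$.

Choose $v'$ strictly between these two numbers. The compact set $F\cap\{I_{\CC,\alpha}\le v'\}$ is at a positive distance $2\eta$ from the closed set $\mathcal R$ of rotation-invariant measures. The upper bound on $F\cap\{\dist(\cdot,\mathcal R)\le\eta\}$ and the lower bound on $O$ complete the proof.
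\end{proof}

\end{document}
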